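\documentclass[10pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\Aone}{{\mathbb A^1}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\mudR}{{\mu\text{-dR}}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Flat}{\mathrm{Flat}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Quantum Geometric Langlands Categories\\ from Forms of Weight One}
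\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, unconditional proof of the theorem of Elliott and Yoo that the categorified geometric quantization of $\Flat^\lambda_G(C)_\mudR$ is the category of twisted D-modules on $\Bun_G(C)$ at level $\lambda/\mu$. When $\lambda$ varies, the symplectic form has weight one for the rescaling of connections. Cartan's formula then shows that it has a unique homogeneous polarization and prequantization.
\end{abstract}

\section{Introduction}

Elliott and Yoo \cite{EY20} proposed a way to obtain the categories of the quantum geometric Langlands correspondence from twists of $\mathcal N=4$ super Yang--Mills theory, following Kapustin and Witten \cite{KW07}. To a curve $C$ they attach a two-parameter family of derived stacks $\Flat^\lambda_G(C)_\mudR$, and they give an ansatz for quantizing its members. To carry out the ansatz, one must find a twisting on $\Bun_G(C)$ whose pullback to the derived stack of $\lambda$-connections has a connection of prescribed curvature. In this paper we show that the twisting and the connection both exist for reasons of weight.

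\subsection{Twisted D-modules}
As in \cite{EY20}, let $C$ be a smooth connected projective complex curve, of any genus, and let $G$ be a connected, simply connected simple group. Let $L$ be the determinant line bundle on $\Bun_G(C)$, that is, the positive generator of its Picard group. For $\kappa\in\CC$, write $\mathrm D_\kappa(\Bun_G(C))$ for the category of D-modules twisted by $L^\kappa\otimes K^{1/2}$, where $K$ is the canonical bundle of $\Bun_G(C)$.

The derived stack $\Flat^\lambda_G(C)=\mathrm{Map}(C_{\lambda\text{-dR}},BG)$ of $G$-bundles with $\lambda$-connection has a 0-shifted symplectic form $\omega_\lambda$, defined by transgression. Forgetting the connection gives a map $\pi_\lambda\colon\Flat^\lambda_G(C)\to\Bun_G(C)$.

\subsection{Review of Previous Work}
It is classical that spaces of connections are twisted cotangent bundles of spaces of bundles; see \cite{Fal93,BZB03,BZF04}. The proof in \cite[Section 4.4]{EY20} starts from this identification and follows the parameter $\lambda$ through formulas for the hyperk\"ahler structure of the Hitchin moduli space. It takes as an explicit assumption that the identification respects the symplectic forms on the derived stacks.

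The closest unconditional result is due to Safronov \cite{Saf20}. He shows that $\mathrm{Map}(C_\dR,Z)$ is a twisted cotangent stack of $\mathrm{Map}(C,Z)$ for any shifted symplectic $Z$. He prequantizes twisted cotangent stacks by a theorem on intersections of prequantum Lagrangian fibrations, and deduces the prequantization of $\Flat^1_G(C)$. We use his definition of a prequantum Lagrangian fibration.

Several ideas below are borrowed. The family of $\lambda$-connections and its $\Gm$-action are due to Deligne and Simpson \cite{Sim97}. Contraction with an Euler vector field is a standard device in graded symplectic geometry \cite{Roy02}, and Calaque \cite{Cal19} uses weights to study shifted cotangent stacks. Proposition \ref{prop:unique} is a derived, homogeneous relative of the correspondence between twistings and twisted cotangent bundles in \cite{BB93}.

\subsection{Goals of this Paper}
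We prove the main result of \cite[Section 1.3]{EY20} without the assumption, and add a uniqueness statement.

\begin{theorem}\label{thm:main}
Let $\lambda\in\CC$ and $\mu\in\CC^\times$. The map $\pi_\lambda$ is a polarization of $\omega_\lambda/\mu$, and the twisting $L^{\lambda/\mu}$ prequantizes this form. Hence the categorified geometric quantization of $\Flat^\lambda_G(C)_\mudR$ is
\[\mathrm D_\kappa(\Bun_G(C)),\qquad \kappa=\lambda/\mu .\]
The polarization and prequantization form a homogeneous family in $\lambda$, and the space of such families is contractible.
\end{theorem}

The proof has two steps. First, a Poincar\'e lemma in weight one produces the polarization, a twisting and a connection at the same time. Second, naturality of transgression computes the de Rham class of this twisting. The only facts about the cohomology of $\Bun_G(C)$ that we need are a Riemann--Roch formula and the vanishing of $H^1(\OO)$. We use no hyperk\"ahler geometry, no Lagrangian intersections and no comparison with a twisted cotangent stack. That comparison follows afterwards (Corollary \ref{cor:cotangent}).

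\begin{remark}
Quantization is meant in the sense of the ansatz of \cite{EY20}, recalled in Section \ref{sec:quant}. The gauge-theoretic origin of the stacks plays no part in the proof. At $\mu=0$ the ansatz uses the trivial gerbe on a shifted cotangent stack and gives $\mathrm{QC}(\Flat^\lambda_G(C))$ by definition, so only $\mu\ne0$ needs an argument.
\end{remark}

\subsection{Conventions}
All functors are derived. We write $\DR(Z/S)$ for the Hodge-completed de Rham complex \cite{PTVV13}. Its Hodge filtration $F^\bullet$ has graded pieces $\Gamma(Z,\wedge^p\LL_{Z/S})[-p]$ and satisfies smooth descent. A \emph{cocycle of degree $k$} in a complex $M$ is a map $\CC[-k]\to M$. Thus an $n$-shifted closed 2-form is a cocycle of degree $n+2$ in $F^2\DR$. If $Z\to S$ is $\Gm$-equivariant, we form these complexes over $[S/\Gm]$, and a subscript $1$ denotes the part of weight one. Signs are fixed so that curvature represents the first Chern class.

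\section{The Family of $\lambda$-Connections}
From now on $Y=\Bun_G(C)$. This is a smooth Artin stack with affine diagonal. Let $u\colon Y\times C\to BG$ classify the universal bundle $P$.

\subsection{Recollections on $\Bun_G(C)$}
Let $h^\vee$ be the dual Coxeter number, so that $\det\Gamma(C,\ad P)^{-1}\cong L^{2h^\vee}$ \cite{LS97}. We give $BG$ the 2-shifted symplectic form
\[c=\tfrac1{2h^\vee}\,c_2(\mathfrak g)\in H^4(F^2\DR(BG))=\mathrm{Sym}^2(\mathfrak g^*)^G .\]
This is the basic level, which is the normalization of \cite[Section 4.4]{EY20}. We use two standard facts:
\begin{align}
c_1(L)&=\textstyle\int_C u^*c\quad\text{in }H^2_\dR(Y),\label{eq:RR}\\
H^1(Y,\OO_Y)&=0.\label{eq:van}
\end{align}
The first is the topological Riemann--Roch formula for the family $\ad P$, whose first Chern class vanishes; see \cite{AB83}. The second is a case of Teleman's theorem that $H^{i}(Y,\OO_Y)=0$ for $i>0$ \cite{Tel98}.

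\subsection{The Symplectic Form}
Let $\Sigma\to\Aone=\Spec\CC[t]$ be the Hodge stack of $C$ \cite{Sim97}, whose fiber at $t=\lambda$ is $C_{\lambda\text{-dR}}$. It has a $\Gm$-action for which $t$ has weight one. There are equivariant maps
\[C\times\Aone\xrightarrow{\ q\ }\Sigma\xrightarrow{\ r\ }C_\dR\times\Aone ,\]
both of which are equivalences on reduced test schemes. We have
\[\Gamma(\Sigma,\OO)=\Gamma\big(C,\ \OO_C[t]\xrightarrow{\ t\,d\ }\Omega^1_C[t]\big),\]
with $\Omega^1_C$ in weight $-1$. The map $r^*$ from the de Rham complex of $C$ is the identity on functions and multiplication by $t$ on 1-forms. The trace on $H^1(C,\Omega^1_C)$ gives an orientation $\int_\Sigma\colon\Gamma(\Sigma,\OO)\to\CC[t][-2]$. It raises weights by one and satisfies
\begin{equation}\label{eq:trace}
\textstyle\int_\Sigma\circ\, r^*=t\int_C .
\end{equation}

Let $X=\mathrm{Map}_\Aone(\Sigma,BG\times\Aone)$, with fibers $X_\lambda=\Flat^\lambda_G(C)$. Write $\pi\colon X\to Y$ for the forgetful map and $\ev\colon X\times_\Aone\Sigma\to BG$ for evaluation. Both are invariant under the action $s\cdot(t,P,\nabla)=(st,P,s\nabla)$. Transgression is the composite
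\[\DR(X\times_\Aone\Sigma/\Aone)\longrightarrow\DR(X/\Aone)\otimes_{\CC[t]}\Gamma(\Sigma,\OO)\xrightarrow{\ \int_\Sigma\ }\DR(X/\Aone)[-2].\]
The first arrow discards differentials along $\Sigma$; it is filtered and natural in both factors. Therefore
\[\omega=\textstyle\int_\Sigma\ev^*c\]
is a cocycle of degree 2 in $F^2\DR(X/\Aone)_1$. Its restriction to $X_\lambda$ is by definition $\omega_\lambda$. This restriction is non-degenerate by the AKSZ theorem, which says that transgression along an oriented stack preserves non-degeneracy (\cite[Theorem 2.5]{PTVV13}; see \cite{CS24} for a general base).

\subsection{Local Equations}\label{sec:local}
On a curve there is no flatness condition, so a $t$-connection on $P$ is a trivialization of $t$ times the Atiyah class of $P$ in $N[1]$, where $N=\Gamma(C,\ad P\otimes\Omega^1_C)$. This familiar description also gives the derived structure of $X$. Indeed, the comparison map is an equivalence on classical points, and it identifies the two tangent complexes relative to $Y\times\Aone$, both of which are $\pi^*N$.

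Call a smooth chart $U=\Spec R\to Y$ \emph{small} if $N|_U$ is represented by a complex $a\colon R^n\to R^m$ in degrees $0$ and $1$. Small charts cover $Y$, and their fiber products over $Y$ are small. Represent the Atiyah class by $b\in R^m$. Then $X_U=X\times_YU$ is the derived zero locus of $ax+tb$. In other words, $X_U=\Spec A$ with
\begin{equation}\label{eq:model}
A=R[t,x_1,\dots,x_n,y_1,\dots,y_m],\qquad \partial y=ax+tb ,
\end{equation}
where the $x_i$ have degree $0$ and the $y_j$ have degree $-1$. The ring $R$ has weight zero, and \emph{all the generators $t,x_i,y_j$ have weight one}.

\section{Categorified Geometric Quantization}\label{sec:quant}

A \emph{twisting} on $Y$ is a cocycle of degree 2 in $F^1\DR(Y)$ \cite[Section 6]{GR14}. A line bundle gives the twisting $c_1$, and $L^\kappa$ means $\kappa\,c_1(L)$.

Let $(Z,\eta)$ be a 0-shifted symplectic stack and let $p\colon Z\to Y$ be a map. The forms that vanish along the fibers make up the complexes
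\[V^k=\fib\big(F^k\DR(Z)\to F^k\DR(Z/Y)\big).\]
Since $F^1\DR(Y/Y)=0$, pullback gives a map $p^*\colon F^1\DR(Y)\to V^1$.

\begin{definition}[{cf. \cite{Cal19,Saf20}}]\label{def:preq}
A \emph{polarization} of $\eta$ along $p$ is a lift of $\eta$ to $V^2$ such that the induced map $\TT_{Z/Y}\to p^*\LL_Y$ is an equivalence. A \emph{prequantization} of the polarized form is a twisting $\sigma$ on $Y$ together with a homotopy $p^*\sigma\simeq\eta$ in $V^1$.
\end{definition}

The cofiber of $V^2\to V^1$ is $\Gamma(Z,p^*\LL_Y)[-1]$, and a lift of $p^*\sigma$ to $V^2$ is a trivialization of its image there. So a prequantization is precisely a connection on $p^*\sigma$ that has curvature $\eta$ and extends the tautological flat connection along the fibers.

The ansatz of \cite[Section 4.3]{EY20} assigns to $(Z_\dR,Z,\eta)$, with these data, the category of D-modules on $Y$ twisted by $\sigma+\frac12c_1(K)$. The second term is the metaplectic correction. Thus the 1-shifted form on $Z_\dR$ is recorded by the 0-shifted form $\eta$ on $Z$.

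The form $\eta^{(\mu)}$ that plays this role for $Z_\mudR$ is determined by homogeneity. Dilation of tangent vectors by $s$ is an isomorphism $Z_\mudR\to Z_{(\mu/s)\text{-dR}}$ under $Z$. At $\mu=0$ it multiplies the canonical form on $T[1]Z\cong T^*[1]Z$ by $s$, since that form is linear in the fiber coordinates. For the whole family to have this weight means that $\eta^{(\mu/s)}=s\,\eta^{(\mu)}$. As $\eta^{(1)}=\eta$, we get $\eta^{(\mu)}=\eta/\mu$. This is the rule used in \cite[Section 4.4]{EY20}, and we take it as part of the ansatz.

\begin{definition}\label{def:quant}
Let $\mu\neq0$, and suppose that $\eta/\mu$ is polarized along $p$ and prequantized by $\sigma$. The \emph{categorified geometric quantization} of $Z_\mudR$ is the category of D-modules on $Y$ twisted by $\sigma+\frac12c_1(K)$.
\end{definition}

Definition \ref{def:preq} applies equally to the family $X\to Y\times\Aone$, relative to $\Aone$. We call the data \emph{homogeneous} if they lie in the weight one parts of the complexes involved. A homogeneous twisting on $Y\times\Aone$ is then $t\tau$, for a twisting $\tau$ on $Y$.

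\section{Quantization of the Family}

\subsection{Forms of Weight One}
Put
\[W=\DR(X/\Aone)_1,\qquad W'=\DR(X/Y\times\Aone)_1 .\]

\begin{lemma}\label{lem:weight}
\begin{enumerate}
\item[(a)] $F^2W'=0$.
\item[(b)] The maps $t\pi^*\colon\DR(Y)\to W$ and $t\pi^*\colon\Gamma(Y,\OO_Y)\to W'$ are equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
By descent we may replace $Y$ by a small chart $U$ and use \eqref{eq:model}. Let $v$ run over the generators $x_i$ and $y_j$. As graded vector spaces,
\[W=t\,\Omega^\bullet(U)\oplus\bigoplus_v\big(\Omega^\bullet(U)\,v\oplus\Omega^\bullet(U)\,dv\big),\qquad
W'=tR\oplus\bigoplus_v\big(R\,v\oplus R\,dv\big).\]
There are no 2-forms in $W'$, which proves (a).

In both cases the first summand is a subcomplex, and $t\pi^*$ is its inclusion. The quotient is the weight one part of the de Rham complex of $A/tA$, taken over $\CC$ or over $R$ respectively. On $A/tA$ we have $\partial y=ax$, so the Euler vector field $e=\sum_v v\,\frac{\partial}{\partial v}$ commutes with $\partial$. For the total differential $D=d+\partial$, Cartan's formula reads
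\[D\iota_e+\iota_eD=\mathrm{Lie}_e .\]
The right side is the identity in weight one. So both quotients are contractible.
\end{proof}

\begin{prop}\label{prop:unique}
The form $\omega$ has a homogeneous polarization along $\pi$ and a homogeneous prequantization $t\pi^*\tau\simeq\omega$. The space of such data is contractible.
\end{prop}

\begin{proof}
Write $V^k_1=\fib(F^kW\to F^kW')$. By Lemma \ref{lem:weight}(a), $V^2_1\to F^2W$ is an equivalence, so $\omega$ lifts uniquely to $V^2_1$. The map $W\to W'$ is an equivalence on $\mathrm{gr}^0$, so $V^1_1=\fib(W\to W')$. By Lemma \ref{lem:weight}(b),
\[t\pi^*\colon F^1\DR(Y)=\fib\big(\DR(Y)\to\Gamma(Y,\OO_Y)\big)\longrightarrow V^1_1\]
is an equivalence. Its fiber over $\omega$ is the space of homogeneous prequantizations, which is therefore contractible.

It remains to show that the map $\varphi\colon\pi^*N\to\pi^*\LL_Y$ induced by the lift is an equivalence. Here $N$ has weight $-1$, $\LL_Y$ has weight $0$, and $\varphi$ raises weights by one. Work over a small chart. The weight zero part of $A$ is $R$, so $\varphi$ is pulled back from $U$. Hence it suffices to check the claim along the zero section, where $t$ and the Higgs field vanish. There the weight decompositions are
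\[\TT_{X/\Aone}=N\oplus\TT_Y\quad(\text{weights }-1,0),\qquad
\LL_{X/\Aone}=\LL_Y\oplus N^\vee\quad(\text{weights }0,1).\]
Contraction with $\omega_0$ is an equivalence between these complexes, and it raises weights by one. Its component $N\to\LL_Y$ is therefore an equivalence, and this component is $\varphi$.
\end{proof}

\subsection{Identifying the Twisting}

\begin{prop}\label{prop:det}
The twisting $\tau$ is isomorphic to $c_1(L)$.
\end{prop}

\begin{proof}
Forget the Hodge filtration. For a smooth Artin stack $Z$, the map $\DR(Z_\dR)=\Gamma(Z_\dR,\OO)\to\DR(Z)$ is an equivalence, by \cite{Gro68} and descent. So the class of $c$ comes from a class $c'$ on $(BG)_\dR$. Let $\gamma\in H^4\DR(Y\times C_\dR)$ be the pullback of $c'$ along the map induced by $u$. It restricts to $u^*c$ on $Y\times C$.

Consider the two $\Gm$-invariant maps
\[X\times_\Aone\Sigma\xrightarrow{\ \ev\ }BG\longrightarrow(BG)_\dR,\qquad
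X\times_\Aone\Sigma\xrightarrow{\ \pi\times r\ }Y\times C_\dR\longrightarrow(BG)_\dR .\]
After composition with $\mathrm{id}\times q$, both are given by the bundle underlying the universal $t$-connection. A map to a de Rham stack is determined by its values on reduced test schemes, where $q$ is an equivalence. So the two maps agree equivariantly, and $[\ev^*c]=(\pi\times r)^*\gamma$. Naturality of transgression, together with \eqref{eq:trace} and \eqref{eq:RR}, gives
\[t\pi^*[\tau]=[\omega]=\int_\Sigma(\pi\times r)^*\gamma=t\pi^*\!\int_Cu^*c=t\pi^*c_1(L)\qquad\text{in }H^2(W).\]
By Lemma \ref{lem:weight}(b), $[\tau]=c_1(L)$ in $H^2_\dR(Y)$. Finally, the sequence
\[H^1(Y,\OO_Y)\to H^2(F^1\DR(Y))\to H^2_\dR(Y)\]
is exact, so \eqref{eq:van} shows that a twisting on $Y$ is determined up to isomorphism by its de Rham class.
\end{proof}

\subsection{Geometric Quantization of the Twists}

\begin{proof}[Proof of Theorem \ref{thm:main}]
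Restrict the data of Proposition \ref{prop:unique} to the fiber $t=\lambda$. By Proposition \ref{prop:det}, we obtain a polarization of $\omega_\lambda$ along $\pi_\lambda$ and a homotopy $\pi_\lambda^*(\lambda\,c_1(L))\simeq\omega_\lambda$ in $V^1$. Dividing by $\mu$ shows that $L^{\lambda/\mu}$ prequantizes $\omega_\lambda/\mu$. By Definition \ref{def:quant}, the quantization of $\Flat^\lambda_G(C)_\mudR$ is $\mathrm D_{\lambda/\mu}(\Bun_G(C))$. The uniqueness statement is part of Proposition \ref{prop:unique}.
\end{proof}

\begin{remark}
Uniqueness is a property of the family and can fail for a single $\lambda$. If $C=\mathbb P^1$ and $\lambda\ne0$, then $\pi_\lambda$ factors through the open substack $BG\subset Y$, on which $L$ is trivial. That fiber alone does not detect the level.
\end{remark}

We finish by deducing the statement that was assumed in \cite{EY20}. For a twisting $\sigma$, the twisted cotangent stack $T^*_\sigma Y$ is the stack of trivializations of the image of $\sigma$ in $\LL_Y[1]$. Its symplectic form is the curvature of the tautological connection, and its projection to $Y$ is a polarization \cite{BB93,Saf20}.

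\begin{corollary}\label{cor:cotangent}
For every $\lambda\in\CC$ there is an equivalence of 0-shifted symplectic stacks $\Flat^\lambda_G(C)\simeq T^*_{L^\lambda}\Bun_G(C)$ over $\Bun_G(C)$.
\end{corollary}

\begin{proof}
The connection of Proposition \ref{prop:unique} is classified by an equivariant map $f\colon X\to T^*_{t\tau}Y$ over $Y\times\Aone$, and $f$ preserves the polarized forms. The polarizations identify both relative tangent complexes with the pullback of $\LL_Y$, so $f$ is an equivalence on them. Locally on $Y$, both coordinate rings have the form \eqref{eq:model}. Each is the symmetric algebra over $R$ on its weight one part, and that part is an extension by $Rt$ of the relative cotangent complex along the zero section. Hence $f$ is an equivalence. Now set $t=\lambda$ and apply Proposition \ref{prop:det}.
\end{proof}

\begin{thebibliography}{PTVV13}

\bibitem[AB83]{AB83} M. Atiyah and R. Bott. The Yang--Mills equations over Riemann surfaces. \emph{Philos. Trans. Roy. Soc. London Ser. A} 308 (1983), 523--615.

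\bibitem[BB93]{BB93} A. Beilinson and J. Bernstein. A proof of Jantzen conjectures. \emph{I. M. Gelfand Seminar}, Adv. Soviet Math. 16 (1993), 1--50.

\bibitem[BZB03]{BZB03} D. Ben-Zvi and I. Biswas. Theta functions and Szeg\H{o} kernels. \emph{Int. Math. Res. Not.} (2003). arXiv:math/0211441.

\bibitem[BZF04]{BZF04} D. Ben-Zvi and E. Frenkel. Geometric realization of the Segal--Sugawara construction. \emph{Topology, geometry and quantum field theory}, London Math. Soc. Lecture Note Ser. 308 (2004), 46--97.

\bibitem[Cal19]{Cal19} D. Calaque. Shifted cotangent stacks are shifted symplectic. \emph{Ann. Fac. Sci. Toulouse Math.} 28 (2019). arXiv:1612.08101.

\bibitem[CS24]{CS24} D. Calaque and P. Safronov. Shifted cotangent bundles, symplectic groupoids and deformation to the normal cone. arXiv:2407.08622.

\bibitem[EY20]{EY20} C. Elliott and P. Yoo. Quantum geometric Langlands categories from $\mathcal N=4$ super Yang--Mills theory. arXiv:2008.10988.

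\bibitem[Fal93]{Fal93} G. Faltings. Stable $G$-bundles and projective connections. \emph{J. Algebraic Geom.} 2 (1993), 507--568.

\bibitem[GR14]{GR14} D. Gaitsgory and N. Rozenblyum. Crystals and D-modules. \emph{Pure Appl. Math. Q.} 10 (2014). arXiv:1111.2087.

\bibitem[Gro68]{Gro68} A. Grothendieck. Crystals and the de Rham cohomology of schemes. \emph{Dix expos\'es sur la cohomologie des sch\'emas}, North-Holland (1968), 306--358.

\bibitem[KW07]{KW07} A. Kapustin and E. Witten. Electric-magnetic duality and the geometric Langlands program. \emph{Commun. Number Theory Phys.} 1 (2007), 1--236.

\bibitem[LS97]{LS97} Y. Laszlo and C. Sorger. The line bundles on the moduli of parabolic $G$-bundles over curves and their sections. \emph{Ann. Sci. \'Ecole Norm. Sup.} 30 (1997), 499--525.

\bibitem[PTVV13]{PTVV13} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi. Shifted symplectic structures. \emph{Publ. Math. IH\'ES} 117 (2013), 271--328.

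\bibitem[Roy02]{Roy02} D. Roytenberg. On the structure of graded symplectic supermanifolds and Courant algebroids. \emph{Contemp. Math.} 315 (2002), 169--185.

\bibitem[Saf20]{Saf20} P. Safronov. Shifted geometric quantization. arXiv:2011.05730.

\bibitem[Sim97]{Sim97} C. Simpson. The Hodge filtration on nonabelian cohomology. \emph{Algebraic geometry, Santa Cruz 1995}, Proc. Sympos. Pure Math. 62, Part 2 (1997), 217--281.

\bibitem[Tel98]{Tel98} C. Teleman. Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve. \emph{Invent. Math.} 134 (1998), 1--57.

\end{thebibliography}
\end{document}
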